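# A short proof of the effective boundary condition for a random sound-soft coating

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boucart, Fliss and Giovangigli proved error estimates for replacing a thin random layer of sound-soft particles by an effective boundary condition. We give a short, self-contained proof of these estimates. The main point is that the corrector is bounded deterministically, by the mean-value inequality. Its fluctuations then follow from one integration by parts. The argument also improves the far-field rate.

## 1. Known results and what is new

Boucart, Fliss and Giovangigli [1] study the Helmholtz equation above an impedance plane coated with random sound-soft particles of size $\varepsilon$. For an ergodic coating without large holes, they show that the effective model has root-mean-square $H^1$ error $o(\varepsilon)$ [1, §6.2]. Their main theorem [1, §6.3] assumes a variance inequality and gives the rates
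$$\varepsilon^{3/2}|\log\varepsilon|^{1/2}\quad(d=2),\qquad \varepsilon^{3/2}\quad(d=3),$$
both up to the coating and away from it. I know of no other proof. Analogous estimates for two-dimensional fluid flow along a random rough wall are due to Basson and Gérard-Varet [2] and Gérard-Varet [3].

The proof in [1] adapts the method of Duerinckx and Gloria [4]. The table shows what replaces each part.

| Step | In [1] | Here |
|---|---|---|
| Control of the corrector | Weighted random Sobolev spaces; high stochastic moments by concentration and absorption | The mean-value inequality (Lemma 1) |
| Fluctuations | Those moments, plus annealed $L^p$ estimates from Gehring's and Shen's lemmas | One cutoff and the $L^2$ energy estimate (Lemma 2) |
| Behaviour at infinity | An integral representation for stationary traces | The classical Poisson formula (Lemma 3) |
| Helmholtz stability | An extension of a theorem of Baden-Riess [5] | Lax–Milgram (Lemma 4) |
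| Error equation | Two correctors | One corrector |

The result is also stronger. The far-field rate improves to $\varepsilon^{3/2}$ for $d=2$ and to $\varepsilon^2$ for $d\ge3$. The particles need not be separated, the impedance may be any complex number, and one finite moment of the mixing weight suffices. We do not revisit the construction of correctors in [1] for coatings with unbounded holes, which the error theorems there exclude.

The proof uses only textbook facts: Lax–Milgram, the Poincaré and trace inequalities on a box, the mean-value inequality for subharmonic functions, the Poisson formula for bounded harmonic functions, Plancherel's theorem and the mean ergodic theorem.

Several ideas are borrowed. Lemma 1 is an elementary instance of Landis's growth lemma [6]. Combining a variance inequality with an adjoint problem is standard [1, 4], as is combining a Poisson kernel with the ergodic theorem [1, 2]. Coercivity in a thin strip, with the radiation condition on top, goes back to Chandler-Wilde and Monk [7].

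## 2. Setting and theorem

Let $d\ge2$ and $n=d-1$. Macroscopic points are $x=(x',x_d)$, microscopic points are $y=(y',t)$, and $\Sigma_\tau$ is the horizontal plane at height $\tau$. Write $U^\varepsilon(x)=U(x/\varepsilon)$. Functions are extended by zero into the particles. Local Sobolev spaces and compact supports refer to the closed upper half-space.

### The coating

Fix $0<h<H$. A *configuration* $P$ is a locally finite union of open unit balls in $\mathbb R^n\times(0,h)$. Call it *$r$-dense* if $P\cap B(y,r)$ contains a unit ball whenever $0\le t\le H$. We always assume:

**(A)** The law of $P$ is stationary and ergodic under horizontal translations, and $P$ is almost surely $r$-dense for a deterministic $r$.

The density condition is hypothesis $(L^\infty)$ of [1]. For rates we use the mixing hypothesis of [1].

**(Mix)** Every real measurable function $F$ of the configuration satisfies
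$$\operatorname{Var}F\le\mathbb E\int_1^\infty\!\!\int_{\mathbb R^n}(\operatorname{osc}_{p,\ell}F)^2\,dp\;\ell^{-n}\pi(\ell-1)\,d\ell .$$

Here $\operatorname{osc}_{p,\ell}F$ is the oscillation of $F(P')$ over configurations $P'$ that agree with $P$ outside $(p+[-\ell/2,\ell/2]^n)\times[0,h]$. It dominates the essential oscillation used in [1]. There the weight $\pi\ge0$ decays faster than every power. We need only
$$\int_1^\infty\ell^{3d+1}\pi(\ell-1)\,d\ell<\infty .$$

### The scattering problem

Fix $k>0$, $\gamma\in\mathbb C$ and $0<L'<L$. Put $s=\varepsilon H$, with $\varepsilon$ so small that $s<L'/4$. Let $S,S^-,S^+,S'$ be the horizontal strips with heights in $(0,L)$, $(0,s)$, $(s,L)$, $(L',L)$, respectively. Let $f\in L^2$ have compact support in $S'$. Requiring $S'$ to contain the source loses nothing, since enlarging the strips only strengthens the estimates.

A hat denotes the unitary Fourier transform in $x'$. Let $\beta(\xi)=\sqrt{k^2-|\xi|^2}$, with nonnegative real and imaginary parts. The Dirichlet-to-Neumann operator $\Lambda$ is the multiplier $i\beta$. Set
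$$\mathcal X=\{\phi\in H^1(S):\phi=0\text{ on }\varepsilon P\},$$
$$\mathcal A(u,\phi)=\int_S(\nabla u\cdot\nabla\bar\phi-k^2u\bar\phi)-\langle\Lambda u,\phi\rangle_{\Sigma_L}+ik\gamma\int_{\Sigma_0}u\bar\phi .$$
The wave $u_\varepsilon\in\mathcal X$ solves $\mathcal A(u_\varepsilon,\phi)=\int_Sf\bar\phi$ for all $\phi\in\mathcal X$.

For a function that jumps across $\Sigma_s$, gradients in $\mathcal A$ and in $H^1$ norms are taken separately on $S^-$ and $S^+$.

### The corrector

For a stationary field $U$, let $\mathbb E_t[U]$ be its mean at height $t$, so that
$$\mathbb E\int b(y')U(y',t)\,dy'=\mathbb E_t[U]\int b$$
for deterministic $b\in L^1$. Let $\mathcal H$ be the space of stationary $H^1_{\rm loc}$ fields that vanish on $P$ and satisfy
$$\int_0^\infty\mathbb E_t\Big[|\nabla U|^2+\frac{|U|^2}{1+t^2}\Big]dt<\infty .$$
The corrector $W_1\in\mathcal H$ is defined by
$$\int_0^\infty\mathbb E_t[\nabla W_1\cdot\nabla\bar U]\,dt=\mathbb E_H[\bar U]\qquad(U\in\mathcal H).\tag{1}$$
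There is at most one solution, because the difference of two has zero gradient and vanishes on $P$. We construct it in Section 4. Put $c_1=\mathbb E_H[W_1]$; we will see that this is also the mean at every greater height.

The expansion in [1] contains a particular second corrector $W_2\in\mathcal H$ and a constant $c_2$. Here they may be **any** element of $\mathcal H$ and **any** constant, including zero. Put
$$V_j=W_j-c_j\mathbf 1_{\{t>H\}},\qquad j=1,2.$$

### The approximations

Let $u_0,u_1,v_\varepsilon\in H^1(S^+)$ satisfy the radiation condition $\partial_du=\Lambda u$ on $\Sigma_L$ and
$$\begin{aligned}
-(\Delta+k^2)u_0&=f,& u_0&=0&&\text{on }\Sigma_s,\\
-(\Delta+k^2)u_1&=0,& u_1&=c_1\partial_du_0&&\text{on }\Sigma_s,\\
-(\Delta+k^2)v_\varepsilon&=f,& v_\varepsilon&=\varepsilon c_1\partial_dv_\varepsilon&&\text{on }\Sigma_s.
\end{aligned}$$
Let $a_0,a_1,a$ be their respective vertical derivatives on $\Sigma_s$, viewed as functions of $x'$. Extend $u_0,u_1,v_\varepsilon$ by zero to $S^-$. The two expansions of [1] are
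$$\begin{aligned}
w_\varepsilon&=u_0+\varepsilon u_1+\varepsilon(a_0+\varepsilon a_1)V_1^\varepsilon+\varepsilon^2a_0V_2^\varepsilon,\\
\widetilde w_\varepsilon&=v_\varepsilon+\varepsilon aV_1^\varepsilon+\varepsilon^2aV_2^\varepsilon .
\end{aligned}$$
We have restored the factor $\varepsilon$ before $aV_1^\varepsilon$, which is omitted in the definition in [1] but present in the proofs there. Both expansions may jump by $O(\varepsilon^2)$ across $\Sigma_s$, so their norms are taken piecewise. Define
$$\begin{aligned}
\mathcal E_{\rm all}&=\mathbb E\|u_\varepsilon-w_\varepsilon\|_{H^1(S)}^2+\mathbb E\|u_\varepsilon-\widetilde w_\varepsilon\|_{H^1(S)}^2,\\
\mathcal E_{\rm far}&=\mathbb E\|u_\varepsilon-u_0-\varepsilon u_1\|_{H^1(S')}^2+\mathbb E\|u_\varepsilon-v_\varepsilon\|_{H^1(S')}^2 .
\end{aligned}$$

Constants $C$ depend on the fixed data, but not on $\varepsilon$ or the realization.

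**Theorem.** *Assume (A). For small $\varepsilon$ all the problems above have unique solutions, and the following hold.*

*(i) $\mathcal E_{\rm all}+\mathcal E_{\rm far}=o(\varepsilon^2)$.*

*(ii) Under (Mix), for every $\tau\ge0$ and $g\in L^1\cap L^2(\mathbb R^n)$,*
$$\operatorname{Var}\int_{\Sigma_\tau}gW_1\le C\|g\|_{L^2}^2,\tag{2}$$
*and*
$$\mathcal E_{\rm all}+\mathcal E_{\rm far}\le C\begin{cases}\varepsilon^3|\log\varepsilon|,&d=2,\\ \varepsilon^3,&d\ge3.\end{cases}$$

*(iii) Under (Mix), $\mathcal E_{\rm far}\le C\varepsilon^3$ for $d=2$, and $\mathcal E_{\rm far}\le C\varepsilon^4$ for $d\ge3$.*

For $d=2,3$, parts (i) and (ii) contain both error theorems of [1], their corollaries for the effective solution, and the fluctuation theorem. Part (iii) is the improved rate.

## 3. Two elementary facts

**A Poincaré inequality.** If $P$ is $r$-dense and $v\in H^1_{\rm loc}$ vanishes on $P$, then
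$$\int_{\Sigma_\tau}|v|^2\le CT\int_{\{0<t<T\}}|\nabla v|^2\qquad(T\ge H,\ 0\le\tau\le T).\tag{3}$$
Indeed, tile $\mathbb R^n$ by cubes $Q$ of side $2r$. In each box $Q\times(0,H)$, the function $v$ vanishes on a unit ball. The Poincaré and trace inequalities on the boxes give (3) for $T=H$. For $\tau>H$, integrate $\partial_tv$ from $H$ to $\tau$ and use Cauchy–Schwarz.

**A commutator identity.** Let $\eta$ be smooth on a closed horizontal strip or half-space, with $\partial_d\eta=0$ on the boundary. Let $w,\phi\in H^1_{\rm loc}$, and suppose that $\phi$ or $\nabla\eta$ has bounded support. Then
$$\int\big(\nabla(\eta w)\cdot\nabla\phi-\nabla w\cdot\nabla(\eta\phi)\big)=\int w\,(2\nabla\eta\cdot\nabla\phi+\phi\Delta\eta).\tag{4}$$
The left integrand equals $w\nabla\eta\cdot\nabla\phi-\phi\nabla w\cdot\nabla\eta$, and we integrate its second term by parts. The point is that no derivative of $w$ remains on the right.

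## 4. The corrector

In this section functions are real unless conjugates appear. For an $r$-dense $P$, let
$$X_P=\{v\in H^1_{\rm loc}:\ \nabla v\in L^2(\mathbb R^d_+),\ v=0\text{ on }P\}.$$
By (3), this is a Hilbert space with norm $\|\nabla v\|_{L^2}$. For $0\le\tau\le H$ and $g\in L^2(\mathbb R^n)$, Lax–Milgram and (3) give a unique $u=G^P_\tau g\in X_P$ with
$$\int\nabla u\cdot\nabla\phi=\int_{\Sigma_\tau}g\phi\quad(\phi\in X_P),\qquad\|\nabla u\|_{L^2}\le C\|g\|_{L^2}.\tag{5}$$
Testing with the negative part of $u$ shows that $g\ge0$ implies $u\ge0$.

All our Lax–Milgram solutions are measurable in $P$. Each is posed on the kernel of $M_Pv=\mathbf 1_Pv$, or its rescaling, in a fixed separable Hilbert space. The orthogonal projection onto this kernel is the strong limit of the measurable operators $(I+jM_P^*M_P)^{-1}$.

**Lemma 1 (deterministic bound).** *Let $P$ be any $r$-dense configuration. The functions $W_P^j=G_H^P\mathbf 1_{\{|y'|<j\}}$ increase to a function $W_P$ with*
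$$0\le W_P\le r^{d+1}.$$
*They also converge weakly in $H^1_{\rm loc}$, with a uniform $H^1$ bound on unit cubes. The map $P\mapsto W_P$ commutes with horizontal translations, and*
$$\int\nabla W_P\cdot\nabla\phi=\int_{\Sigma_H}\phi\qquad\text{for compactly supported }\phi\in X_P.\tag{6}$$

*Proof.* By positivity, the sequence is nonnegative and increasing. Fix $j$, and put
$$u=W_P^j,\qquad q=u+(t-H)_+ .$$

*The even extension of $q$ is subharmonic in $\mathbb R^d$.* For $0\le\phi\in C_c^\infty(\mathbb R^d)$, test (5) with $\phi\min(1,u/\delta)$. Drop the nonnegative term containing $|\nabla u|^2$ and let $\delta\downarrow0$. Since $\nabla u=0$ almost everywhere on $\{u=0\}$, we get
$$\int_{\mathbb R^d_+}\nabla u\cdot\nabla\phi\le\int_{\Sigma_H}\phi=-\int_{\mathbb R^d_+}\nabla(t-H)_+\cdot\nabla\phi .$$
Adding the same inequality for the reflection of $\phi$ proves the claim.

*The bound.* Extend $u$ evenly too. For almost every $y$ with $0<t<H$,
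$$u(y)=q(y)\le\frac1{|B(y,r)|}\int_{B(y,r)}q,\qquad\text{and}\qquad q\le u+r\ \text{ on }B(y,r).\tag{7}$$
By (3), $u$ is square integrable on every strip. So (7) shows that
$$m=\operatorname*{ess\,sup}_{0<t<H}u$$
is finite. The function $(u-m)_+\in X_P$ has zero trace on $\Sigma_H$. Testing (5) with it gives $u\le m$ in the whole half-space.

Thus $q\le m+r$ on $B(y,r)$, while $q=0$ on a unit ball inside $B(y,r)$. By (7),
$$m\le(1-r^{-d})(m+r),\qquad\text{so}\qquad m\le r^{d+1}.$$

*The limit.* Testing (5) with $\zeta^2u$, for a smooth compactly supported cutoff $\zeta$, gives
$$\int\zeta^2|\nabla u|^2\le4m^2\int|\nabla\zeta|^2+2m\int_{\Sigma_H}\zeta^2 .$$
This yields the local $H^1$ bound, weak convergence and (6). Finally, a ball of radius $j$ centred at $p$ lies between the centred balls of radii $j-|p|$ and $j+|p|$. By positivity the limit does not depend on the centre, which proves the translation property. ∎

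Write $W=W_P$ for the resulting bounded stationary field. It is bounded and harmonic above $\Sigma_H$, so
$$W(\cdot,H+\tau)=K_\tau*W(\cdot,H)\qquad(\tau>0),\tag{8}$$
where $K_\tau=\tau^{-n}K_1(\cdot/\tau)$ is the Poisson kernel. In particular $\mathbb E_t[W]=c:=\mathbb E_H[W]\ge0$ for $t\ge H$. Lemma 3 will identify $W$ with $W_1$.

**Lemma 2 (fluctuations).** *Under (Mix), $W$ satisfies (2).*

*Proof.* We may take $g$ real. By (8) and $\|K_\tau*g\|_{L^2}\le\|g\|_{L^2}$, we may also take $\tau\le H$. Put $u=G_\tau^Pg$.

Let $P'$ be a configuration allowed in $\operatorname{osc}_{p,\ell}$. Set $\rho=(d+H+2)\ell$ and $B_\rho=B((p,0),\rho)$. Then $P'=P$ outside $B_\rho$. Moreover, $P'$ is $(\rho+2r)$-dense: moving any $y$ horizontally by $\rho+r$ away from $p$ gives a point whose $r$-ball misses $B_\rho$. Lemma 1 therefore gives
$$|Z|\le C\rho^{d+1},\qquad Z:=W_P^j-W_{P'}^j .$$

Choose a cutoff $0\le\eta\le1$, radial about $(p,0)$, equal to $0$ on $B_\rho$ and to $1$ outside $B_{2\rho}$, with $|\nabla\eta|\le C/\rho$ and $|\Delta\eta|\le C/\rho^2$. Then $\partial_t\eta=0$ on $\Sigma_0$, $\eta Z\in X_P$, and $\eta u\in X_P\cap X_{P'}$. By (5),
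$$\int\nabla(\eta Z)\cdot\nabla u=\int_{\Sigma_\tau}\eta gZ,\qquad\int\nabla Z\cdot\nabla(\eta u)=0 .$$
Subtracting and using (4), we obtain
$$\int_{\Sigma_\tau}gZ=\int_{\Sigma_\tau}(1-\eta)gZ+\int Z\,(2\nabla\eta\cdot\nabla u+u\Delta\eta).$$
Cauchy–Schwarz now gives
$$\Big|\int_{\Sigma_\tau}gZ\Big|^2\le C\rho^{2d+2+n}\int_{|y'-p|<2\rho}e(y')\,dy',\tag{9}$$
where
$$e=g^2+\int_0^{2\rho}\big(|\nabla u|^2+\rho^{-2}u^2\big)\,dt .$$
By (3) and (5), both applied to $P$ only, $\int e\le C\|g\|_{L^2}^2$.

The right side of (9) is independent of $P'$ and $j$. We can let $j\to\infty$, since $g\in L^1$ and the traces are uniformly bounded and converge weakly in $L^2_{\rm loc}$. Integrating in $p$ gives
$$\int_{\mathbb R^n}\Big(\operatorname{osc}_{p,\ell}\int_{\Sigma_\tau}gW\Big)^2dp\le C\rho^{2d+2+2n}\|g\|_{L^2}^2\le C\ell^{4d}\|g\|_{L^2}^2 .$$
Since $4d-n=3d+1$, (Mix) finishes the proof. ∎

**Lemma 3 (decay).** *The field $W$ belongs to $\mathcal H$ and solves (1), so $W_1=W$ and $c_1=c\ge0$. The function*
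$$\sigma(t)^2=\mathbb E_t\big[|W-c\mathbf 1_{\{t>H\}}|^2\big]$$
*is bounded and tends to $0$ as $t\to\infty$. Under (Mix), $\sigma(t)^2\le C(1+t)^{-n}$. In either case,*
$$\mathbb E_t[|\nabla W|^2]\le Ct^{-2}\sigma(t/2)^2\qquad(t>2H).\tag{10}$$

*Proof.* Lemma 1 shows that $\sigma$ is bounded.

The kernel $K_1$ is radially decreasing with integral one. Hence there is a probability measure $\nu$ on $(0,\infty)$ such that $K_\tau$ is the $\nu(d\lambda)$-average of the normalized indicators of $\{|y'|<\tau\lambda\}$. By the mean ergodic theorem, averages of $W(\cdot,H)$ over growing balls converge to $c$ in mean square. Formula (8), Minkowski's inequality and dominated convergence give $\sigma(t)\to0$.

Under (Mix), formula (8) and Lemma 2 give
$$\sigma(H+\tau)^2\le C\|K_\tau\|_{L^2}^2=C\tau^{-n}.$$

For (10), differentiate the Poisson formula for $W-c$ based at height $t/2$. Then use Minkowski's inequality and $\|\nabla_{y',\tau}K_\tau\|_{L^1}=C/\tau$.

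Lemma 1 and (10) show that $W\in\mathcal H$. Given $U\in\mathcal H$ and $T>H$, test (6) with $\theta(y')\zeta_T(t)\bar U$, where $\theta\in C_c^\infty(\mathbb R^n)$ has integral one and $\zeta_T=\min(1,(2-t/T)_+)$. Take expectations. The term containing $\nabla\theta$ vanishes by stationarity, because $\int\nabla\theta=0$. This leaves
$$\int_0^\infty\zeta_T\,\mathbb E_t[\nabla W\cdot\nabla\bar U]\,dt-\frac1T\int_T^{2T}\mathbb E_t[\bar U\partial_tW]\,dt=\mathbb E_H[\bar U].$$
As $T\to\infty$, the second term tends to zero by Cauchy–Schwarz, since $U,W\in\mathcal H$. This proves (1). ∎

## 5. The Helmholtz problems

### The flat problems

For $g\in H^{1/2}(\mathbb R^n)$, define its radiating extension to $S^+$ by
$$\widehat{Rg}(\xi,x_d)=e^{i\beta(x_d-s)}\hat g(\xi).$$
For $\psi\in L^2(S^+)$, define the radiating Dirichlet solution $D\psi$ and its vertical derivative $N\psi$ on $\Sigma_s$ by
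$$\widehat{D\psi}(\xi,x_d)=\int_s^L\Gamma(x_d,\lambda)\hat\psi(\xi,\lambda)\,d\lambda,\qquad\widehat{N\psi}(\xi)=\int_s^Le^{i\beta(\lambda-s)}\hat\psi(\xi,\lambda)\,d\lambda .$$
Here
$$\Gamma(x_d,\lambda)=\frac12\int_{|x_d-\lambda|}^{x_d+\lambda-2s}e^{i\beta\tau}\,d\tau$$
is the outgoing Dirichlet Green function of $-\partial_d^2-\beta^2$ on $(s,\infty)$. We have
$$|\Gamma|\le\min(L,|\beta|^{-1}),\qquad|\partial_d\Gamma|\le1,\qquad\int_s^L|e^{i\beta(x_d-s)}|^2dx_d\le\frac C{1+|\xi|}.$$
Since $1+|\xi|\le C(1+\operatorname{Im}\beta)$, Plancherel's theorem gives
$$\|Rg\|_{H^1(S^+)}^2\le C\int(1+\operatorname{Im}\beta)|\hat g|^2,\qquad\|D\psi\|_{H^1(S^+)}+\|N\psi\|_{L^2}\le C\|\psi\|_{L^2}.\tag{11}$$
Extend $Rg$ and $D\psi$ by zero to $S^-$. Integration by parts gives, for $\phi\in H^1(S)$,
$$\mathcal A(Rg,\phi)=-\langle\Lambda g,\phi\rangle_{\Sigma_s},\qquad\mathcal A(D\psi,\phi)=\int_{S^+}\psi\bar\phi-\int_{\Sigma_s}(N\psi)\bar\phi .\tag{12}$$

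After the Fourier transform, each of the three flat problems of Section 2 is an ordinary differential equation. Their unique solutions are
$$u_0=Df,\qquad u_1=c_1Ra_0,\qquad v_\varepsilon=Df+\varepsilon c_1Ra,$$
where
$$a_0=Nf,\qquad a_1=c_1\Lambda a_0,\qquad a=(1-\varepsilon c_1\Lambda)^{-1}a_0 .$$
The inverse exists because $c_1\ge0$ implies $|1-i\varepsilon c_1\beta|\ge1$.

The source lies at distance at least $L'/2$ from $\Sigma_s$, so the kernel defining $Nf$ decays exponentially in $|\xi|$. Hence $a_0,a_1,a$ are bounded in every $H^m(\mathbb R^n)$, uniformly in $\varepsilon$. From $a-a_0=\varepsilon c_1\Lambda a$ we get
$$v_\varepsilon-u_0-\varepsilon u_1=\varepsilon^2c_1^2R\Lambda a,\qquad a-a_0-\varepsilon a_1=\varepsilon^2c_1^2\Lambda^2a,\tag{13}$$
and, by (12),
$$\mathcal A(v_\varepsilon,\phi)=\int_Sf\bar\phi-\int_{\Sigma_s}a\bar\phi .\tag{14}$$

### Stability

Rescaling (3) gives
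$$\|\phi\|_{L^2(\Sigma_\tau)}^2\le C\varepsilon\|\nabla\phi\|_{L^2(S^-)}^2\qquad(\phi\in\mathcal X,\ 0\le\tau\le s).\tag{15}$$

**Lemma 4.** *There is $\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$, every $r$-dense $P$ and every bounded antilinear functional $F$ on $\mathcal X$, the equation $\mathcal A(u,\cdot)=F$ has a unique solution $u\in\mathcal X$. It satisfies $\|u\|_{H^1(S)}\le C\|F\|$. Moreover,*
$$u_\varepsilon=Df+R(u_\varepsilon|_{\Sigma_s})\quad\text{in }S^+.\tag{16}$$

*Proof.* Let $\mathcal Y$ be the closed subspace of those $w\in\mathcal X$ that equal $Rg$ in $S^+$, where $g=w|_{\Sigma_s}$. By (12), (15) and (11), for small $\varepsilon$ and $w\in\mathcal Y$,
$$\operatorname{Re}\mathcal A(w,w)\ge\tfrac12\|\nabla w\|_{L^2(S^-)}^2+\int\operatorname{Im}\beta\,|\hat g|^2\ge C^{-1}\|w\|_{H^1(S)}^2 .$$

First let $F(\phi)=\int_S\psi\bar\phi$ with $\psi\in L^2(S)$. Lax–Milgram gives $w\in\mathcal Y$ with $\|w\|_{H^1}\le C\|\psi\|_{L^2}$ and
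$$\mathcal A(w,\phi)=\int_{S^-}\psi\bar\phi+\int_{\Sigma_s}(N\psi)\bar\phi\qquad(\phi\in\mathcal Y).$$
By (12), both sides depend only on $\phi|_{S^-}$. Every element of $\mathcal X$ agrees on $S^-$ with an element of $\mathcal Y$, so the identity holds for all $\phi\in\mathcal X$. Thus $u=D\psi+w$ is a solution, and $\|u\|_{H^1}\le C\|\psi\|_{L^2}$. For $\psi=f$ it has the form (16).

For general $F$, the form $\mathcal A+2k^2(\cdot,\cdot)_{L^2}$ is uniformly coercive on $\mathcal X$, by (15) and $\operatorname{Im}\beta\ge0$. Let $u'$ solve the equation for this form. Adding to $u'$ the solution just constructed for $\psi=2k^2u'$ gives a solution with the required bound.

Finally, suppose $\mathcal A(u,\cdot)=0$. Let $w$ be a solution with source $\psi=\bar u$. Since $\beta$ is even in $\xi$,
$$\|u\|_{L^2}^2=\mathcal A(w,\bar u)=\mathcal A(u,\bar w)=0 .$$
This proves uniqueness. ∎

## 6. Proof of the theorem

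Existence, uniqueness and (2) have been proved. Put
$$\kappa=\varepsilon^3\Big(1+\int_0^{L/\varepsilon}\sigma(t)^2\,dt\Big).$$
By Lemma 3, $\kappa=o(\varepsilon^2)$. Under (Mix), $\kappa\le C\varepsilon^3|\log\varepsilon|$ for $d=2$, and $\kappa\le C\varepsilon^3$ for $d\ge3$. For (i) and (ii) it therefore suffices to prove
$$\mathcal E_{\rm all}+\mathcal E_{\rm far}\le C\kappa .$$

For a stationary field $U$, a deterministic $b(x')$ and an interval $I$,
$$\mathbb E\int_{\mathbb R^n\times I}|bU^\varepsilon|^2=\varepsilon\|b\|_{L^2}^2\int_{I/\varepsilon}\mathbb E_t[|U|^2]\,dt .\tag{17}$$
Since $W_j\in\mathcal H$, we have $\int_0^{L/\varepsilon}\mathbb E_t[|V_j|^2]\,dt\le C\varepsilon^{-2}$ and $\int_0^\infty\mathbb E_t[|\nabla W_j|^2]\,dt<\infty$. Consequently
$$\mathbb E\|bV_j^\varepsilon\|_{H^1(S)}^2\le C\varepsilon^{-1}\|b\|_{H^1}^2\qquad(j=1,2).\tag{18}$$

### Step 1. The error equation

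Fix a smooth $\chi(x_d)$ equal to $1$ on $[0,L'/2]$ and to $0$ on $[L',L]$. Set
$$\eta(x)=\chi(x_d)a(x'),\qquad z=v_\varepsilon+\varepsilon\eta V_1^\varepsilon .$$
The two terms of $z$ jump across $\Sigma_s$ by $\varepsilon c_1a$ and $-\varepsilon c_1a$, and both vanish on $\varepsilon P$. Together with (18), this shows that $z\in\mathcal X$ almost surely.

Let $\phi\in\mathcal X$ have bounded support. Such functions are dense in $\mathcal X$. Rescaling (6) gives
$$\int_{S^-\cup S^+}\nabla(\varepsilon V_1^\varepsilon)\cdot\nabla(\eta\bar\phi)=\int_{\Sigma_s}a\bar\phi .$$
Apply (4) on $S^-$ and on $S^+$, which is allowed because $\partial_d\eta=0$ on $\Sigma_0$, $\Sigma_s$ and $\Sigma_L$. When we add (14), the integrals over $\Sigma_s$ cancel, leaving
$$\mathcal A(z-u_\varepsilon,\phi)=\varepsilon\int_SV_1^\varepsilon\big(2\nabla\eta\cdot\nabla\bar\phi+(\Delta\eta-k^2\eta)\bar\phi\big)+ik\gamma\varepsilon\int_{\Sigma_0}aW^\varepsilon\bar\phi .$$
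By Lemma 1 and (15), the last term has modulus at most $C\varepsilon^{3/2}\|\phi\|_{H^1}$. This is why no second corrector is needed.

With $b=|a|+|\nabla a|+|\Delta a|$, Lemma 4 gives
$$\|u_\varepsilon-z\|_{H^1(S)}^2\le C\varepsilon^2\|bV_1^\varepsilon\|_{L^2(S)}^2+C\varepsilon^3 .$$
Taking expectations and using (17), we conclude that
$$\mathbb E\|u_\varepsilon-z\|_{H^1(S)}^2\le C\kappa .\tag{19}$$

### Step 2. Parts (i) and (ii)

On $S'$ we have $z=v_\varepsilon$. Hence (19), (13) and (11) give $\mathcal E_{\rm far}\le C\kappa$.

By the definitions and (13),
$$\begin{aligned}
\widetilde w_\varepsilon-z&=\varepsilon(1-\chi)aV_1^\varepsilon+\varepsilon^2aV_2^\varepsilon,\\
\widetilde w_\varepsilon-w_\varepsilon&=\varepsilon^2c_1^2R\Lambda a+\varepsilon^3c_1^2(\Lambda^2a)V_1^\varepsilon+\varepsilon^3c_1(\Lambda a)V_2^\varepsilon .
\end{aligned}$$
By (11) and (18), each term carrying $\varepsilon^2$ or $\varepsilon^3$ has mean squared $H^1$ norm at most $C\varepsilon^3$. For the remaining term, (17) and (10) give
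$$\mathbb E\|\varepsilon(1-\chi)aV_1^\varepsilon\|_{H^1(S)}^2\le C\kappa+C\varepsilon\int_{L'/(2\varepsilon)}^{L/\varepsilon}t^{-2}\sigma(t/2)^2\,dt\le C\kappa .$$
With (19), this proves $\mathcal E_{\rm all}\le C\kappa$. Parts (i) and (ii) follow.

### Step 3. The improved far-field rate

On $S'$ we have $x_d-s\ge L'/2$, so
$$\|Rg\|_{H^1(S')}^2\le C\int e^{-L'|\xi|/2}|\hat g(\xi)|^2\,d\xi\le C\|g\|_{L^2}^2 .\tag{20}$$
Put $\Theta(x')=W(x'/\varepsilon,H)-c_1$. Since $z=\varepsilon aW^\varepsilon$ on $\Sigma_s$, formula (16) gives
$$u_\varepsilon-v_\varepsilon=R\big((u_\varepsilon-z)|_{\Sigma_s}\big)+\varepsilon R(a\Theta)\quad\text{in }S^+.$$
By (20), (15) and (19), the first term has mean squared $H^1(S')$ norm at most $C\varepsilon\kappa$.

For the second term, let $b\in C_c(\mathbb R^n)$. Apply (2) on $\Sigma_H$ with $g(y')=\varepsilon^nb(\varepsilon y')e^{-i\varepsilon\xi\cdot y'}$. This gives
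$$\mathbb E|\widehat{b\Theta}(\xi)|^2\le C\varepsilon^n\|b\|_{L^2}^2\quad\text{for every }\xi .$$
By (20),
$$\mathbb E\|R(b\Theta)\|_{H^1(S')}^2\le C\varepsilon^n\|b\|_{L^2}^2 .$$
Since $\Theta$ is bounded, (20) and density extend this last estimate to all $b\in L^2$, and in particular to $b=a$. Together with (13), we obtain
$$\mathcal E_{\rm far}\le C(\varepsilon\kappa+\varepsilon^{d+1}).$$
The bounds on $\kappa$ under (Mix) now give (iii). ∎
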